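\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\bf On the multimagnon bound states for the quantum Heisenberg chain
with general exchange}\\
\vspace*{1.5cm}
Abstract\\
\end{center}
The lowest state of $M$ magnons at fixed total pseudomomentum $P$ is studied
for the isotropic $S=1/2$ chain with an exchange $h(r)$ which need not be
integrable. For every ferromagnetic exchange with $h(1)>0$ and finite fourth
moment, this state is proved to be bound for all large $M$ at all $P\neq0$,
and for all $M\geq2$ at small $P\neq0$. The asymptotics of its binding energy
is found uniformly in $M$. Under an explicit condition on the decay of $h$,
binding is proved for all $M\geq2$ and all $P\neq0$. For ferromagnetic first-
and second-neighbor couplings the condition reads $h(2)<h(1)/2$ and is also
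necessary.
\end{titlepage}

In the isotropic ferromagnetic chain with nearest-neighbor exchange, any
number of magnons can form a bound complex. These complexes were found by
Bethe [1], and Babbitt and Thomas [2] gave the complete spectral resolution.
With second-neighbor exchange the two-magnon problem can still be solved, and
the bound state may disappear at the zone boundary [3,4]. For the integrable
exchange $\sinh^{-2}ar$, whose eigenfunctions are known [5], Dittrich and
Inozemtsev [6] constructed two types of two-magnon bound states. They could
place the energy below the continuum only at small total pseudomomentum, and
they left open the existence of multimagnon bound states. Klabbers [7] later
classified the string solutions of the asymptotic Bethe equations of that
model and compared their energies numerically; see also [8]. Away from
integrability, complexes of a few magnons have been computed for particular
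couplings [9,10], and there are rigorous results on large droplets held
together by Ising anisotropy [11]. We know of no published proof that
arbitrarily many magnons bind in an isotropic chain with general
further-neighbor exchange. The difficulty is that the binding energy is of
order $P^4/M^2$, while the norm of the additional exchange is of order $M$.

This letter gives such a proof. The Hamiltonian is
$$H=\sum_{r\geq1}h(r)H_r,\qquad H_r=\sum_{x=-\infty}^{\infty}(1-t_{x,x+r}),
\qquad t_{xy}=\frac{1+\vec\sigma_x\vec\sigma_y}{2},\eqno(1)$$
where $h$ is real, $h(1)>0$ and $\sum r|h(r)|<\infty$. An $M$-magnon state is
a function $\psi(A)$ of the set $A=\{n_1<\dots<n_M\}$ of reversed spins, and
$t_{xy}$ transposes the sites $x,y$ in its argument. We fix the total
pseudomomentum $P\in(-\pi,\pi]$ by $\psi(A+1)=e^{iP}\psi(A)$ and put
$\|\psi\|^2=\sum'|\psi(A)|^2$. The prime always denotes summation modulo
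translations. On this space $H$ is bounded and self-adjoint. Let $E_M(P)$ be
the bottom of its spectrum and, for $M\geq2$, let $\Sigma_M(P)$ be the bottom
of its essential spectrum. We say that the magnons {\it bind} if
$E_M(P)<\Sigma_M(P)$. Then $E_M(P)$ is an isolated eigenvalue below the
continuum, with a normalizable wave function. The one-magnon energy is
$E_1(P)=\varepsilon(P)=2\sum h(r)(1-\cos rP)$. We also write
$$\omega=\frac4M\sin^2\frac P2,\qquad
\beta=\frac{M-1}{2\,(M+|M-1+e^{iP}|)},\eqno(2)$$
so that $1/8\leq\beta\leq1/4$ for $M\geq2$, and
$$D=\sum_{r}r^2h(r),\quad c=\sum_{r}\frac{r^2(r^2-1)}{12}h(r),\quad
h_*=h(1)-\sum_{r\geq2}r^2\max(-h(r),0).\eqno(3)$$
The following three statements will be proved.

\medskip\noindent
(A) {\it Let $\sum r^4|h(r)|<\infty$ and $h_*>0$; the second condition is
automatic for $h\geq0$. There is $\omega_0>0$, depending only on $h$, such
that $M\geq2$ magnons bind and $E_M(P)$ is a simple eigenvalue whenever
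$0<\omega<\omega_0$. This includes all $P\neq0$ if $M>4/\omega_0$, and all
$M$ if $0<P^2<2\omega_0$. As $\omega\to0$, uniformly in $M$ and $P$,}
$$E_M(P)=D\omega-\frac{c\,\omega^2}{M}+o(\omega^2),\qquad
\Sigma_M(P)-E_M(P)=D\beta\omega^2\,(1+o(1)).\eqno(4)$$

\noindent
(B) {\it The magnons bind for all $M\geq2$ and all $P\neq0$ if
$$\sum_{r\geq2}r^4|h(r)|\leq\frac{h(1)}9.\eqno(5)$$
The same is true if $h\geq0$ and
$$h(s)\geq\sum_{n\geq1}\gamma_n\,h(s+n),\qquad
\gamma_n=\frac{n+1}{2\sin^2\frac{\pi}{2n+2}},\eqno(6)$$
for all $s\geq1$, with strict inequality for $s=1$. If $h(2)\geq0$ and
$h(r)=0$ for $r>2$, condition (6) reads $h(2)<h(1)/2$ and is also necessary.}

\medskip\noindent
(C) {\it If $h\geq0$, two magnons bind at every $P$ with
$\varepsilon'(P)\neq0$.}
\medskip

Here $\gamma_1=2$, $\gamma_2=6$ and $\gamma_n\leq(n+1)^3/4$. Since
$\frac14\sum_{n\geq1}(n+1)^35^{-n}<1$, condition (6) holds whenever
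$0\leq h(r+1)\leq h(r)/5$ for all $r$. Statements (A) and (C) apply to the
exchange of [6] for every $a>0$. Statement (A) also covers the frustrated
second-neighbor chain with $h(2)>-h(1)/4$.

We begin with the position of the continuum,
$$\Sigma_M(P)=\min_{1\leq m<M}\ \min_Q\ [E_m(Q)+E_{M-m}(P-Q)].\eqno(7)$$
This is the lattice form of the HVZ theorem, and we recall the usual argument
[12]. The functions $E_m$ are continuous, as one sees after extracting the
factor $\exp(iQ\sum n_j/m)$ from the wave function. Since $\|H_r\|\leq4M$,
both sides of (7) are continuous in $h\in\ell^1$, so we may assume that $h$
has finite range $R$. Introduce the gaps $z_j=n_{j+1}-n_j-1\geq0$ and their
sum $|z|$. On functions supported in $z_m\geq R$, the quadratic form of $H$ is
that of two independent chains carrying $m$ and $M-m$ magnons. The spectrum of
the latter system starts at the inner minimum in (7). Its finitely supported
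trial functions can be moved to arbitrarily large $z_m$ without change of
energy, which gives the inequality $\leq$. For the converse, put
$\varphi_m=\max(z_m-|z|/2M,0)$ and
$\chi_m=\varphi_m(\sum\varphi_k^2)^{-1/2}$ for $z\neq0$, with $\chi_m(0)=0$.
One hop changes $\chi_m$ by $O(1/|z|)$, so $H-\sum\chi_mH\chi_m$ is compact.
Apart from finitely many $z$, we have $\sum\chi_m^2=1$ and $z_m\geq R$ on the
support of $\chi_m$. This gives the inequality $\geq$. From (7) and
$\varepsilon(0)=0$ it follows that
$$E_{m+n}(Q+Q')\leq E_m(Q)+E_n(Q'),\qquad E_{m+1}(Q)\leq E_m(Q).\eqno(8)$$

Next we put the nearest-neighbor operator $H_1$ into a convenient form. Write
a configuration as an infinite word in which the letter 1 denotes a magnon
and 0 an empty site. In an expression such as $\eta1\zeta$, the semi-infinite
word $\eta$ always occupies the same sites. For $1\leq j<M$, let $a_j$
increase $n_{j+1},\dots,n_M$ by one in the argument of $\psi$. If we fix
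$n_1=0$, this is the shift $z_j\to z_j+1$. These operators commute, $a_j$
commutes with $a_k^*$ for $k\neq j$, and
$$a_ja_j^*=1,\qquad a_j^*a_j=1-\Lambda_j,\eqno(9)$$
where $\Lambda_j$ projects onto $z_j=0$. Put $a_0=e^{iP}$, $a_M=1$ and
$d_j=a_{j-1}-a_j$. If the displayed letter in $A=\eta1\zeta$ is the $j$th
magnon, then $(d_j\psi)(A)=\psi(\eta01\zeta)-\psi(\eta10\zeta)$. Each
nearest-neighbor hop occurs exactly once in this way, so
$H_1=\sum_{j=1}^Md_j^*d_j$. Let $\delta=(e^{iP}-1)/M$. Then
$\sum d_j=M\delta$ and $\omega=M|\delta|^2$, whence
$$K\equiv H_1-\omega=\sum_{j=1}^MB_j^*B_j,\qquad B_j=d_j-\delta.\eqno(10)$$

Let $M\geq2$ and $P\neq0$. Put $\alpha_j=1+(M-j)\delta$ and
$b_j=a_j-\alpha_j$. Then $B_j=b_{j-1}-b_j$, $b_0=b_M=0$ and
$1-|\alpha_j|^2=\omega j(M-j)/M$. Thus $K$ annihilates the normalizable
function $\prod\alpha_j^{z_j}$, which is Bethe's bound state of energy
$\omega$. Let $\Omega_j$ project onto the kernel of $b_j$. By (9),
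$\|b_j^*\phi\|\geq(1-|\alpha_j|)\|\phi\|$, and therefore
$b_j^*b_j\geq\frac14(1-|\alpha_j|^2)^2(1-\Omega_j)$. The discrete Hardy
inequality, applied to the sequence $b_j\psi$ from both ends, gives
$$\langle\psi,K\psi\rangle\geq\frac18\sum_{j=1}^{M-1}
\Big(\frac1{j^2}+\frac1{(M-j)^2}\Big)\|b_j\psi\|^2
\geq\frac{\omega^2}{64}\sum_{j=1}^{M-1}\|(1-\Omega_j)\psi\|^2.\eqno(11)$$
The $\Omega_j$ commute and their product has rank one. Hence $\omega$ is a
simple eigenvalue of $H_1$, and the rest of the spectrum is not less than
$\omega+\omega^2/64$. For $H_1$ the inner minimum in (7) equals
$$\frac{2(M-|M-m+me^{iP}|)}{m(M-m)}=\frac{2M\omega}{M+|M-m+me^{iP}|},$$
which is smallest at $m=1$. The continuum boundary $\Sigma^{(1)}$ of $H_1$
thus satisfies
$$\frac1\omega-\frac1{\Sigma^{(1)}}=\beta.\eqno(12)$$
So the gap of the {\it inverse} operator does not close as $M\to\infty$ or
$P\to0$. For this reason we shall compare $H^{-1}$ with $(DH_1)^{-1}$.

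To express $H_r$ through nearest-neighbor differences, consider words in
which one of the $M$ magnons is marked by a star. Functions of marked words
are again normed by $\sum'$. Define $u=U\psi$ by
$$u(\eta*\zeta)=\psi(\eta01\zeta)-\psi(\eta10\zeta),$$
so that $U^*U=H_1$. Let $\tau_s$ be the unitary operator which exchanges, in
the argument, the star and the letter $s$ places to its right, with
$\tau_0=1$. For any function $\phi$ of three letters and for $b=0,1$, one
checks that
$$\phi(0b1)-\phi(1b0)=[\phi(01b)-\phi(10b)]+[\phi(b01)-\phi(b10)].$$
Let $\xi$ be a word of length $r-1$. Apply this identity to the two letters
on either side of $\xi$ and to the last letter $b$ of $\xi$. Induction on $r$
gives
$$\psi(\eta0\xi1\zeta)-\psi(\eta1\xi0\zeta)
=\sum_{s=0}^{r-1}(\tau_su)(\eta*\xi\zeta).$$
Hence $\langle\psi,H_r\psi\rangle=\|\sum_{s<r}\tau_su\|^2$, and
$$W_r\equiv r^2H_1-H_r=\sum_{0\leq s<s'<r}
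U^*(\tau_{s'}-\tau_s)^*(\tau_{s'}-\tau_s)U.\eqno(13)$$
In particular $0\leq H_r\leq r^2H_1$. This inequality is a case of the moving
particle lemma [13,14]. We need the exact remainder (13).

Put $T=\tau_1$ and $g=(T-1)u$. Let $2q_l$ be the squared norm of the change in
$u$ when the letters $l$ and $l+1$ places to the left of the star are
exchanged. If the star is the $j$th magnon, then
$$g(\eta*0\zeta)=(d_j^2\psi)(\eta1\zeta),\qquad
g(\eta*1\zeta)=((d_{j+1}-d_j)\psi)(\eta11\zeta).\eqno(14)$$
Similarly, $u(\eta01\xi*\zeta)-u(\eta10\xi*\zeta)
=(d_jd_k\psi)(\eta1\xi1\zeta)$, where $j<k$ are the numbers of the two
displayed magnons. Consequently,
$$\|g\|^2=\sum_j\|d_j^2\psi\|^2+\sum_{j<M}\|\Lambda_j(d_{j+1}-d_j)\psi\|^2,
\quad q_l={\sum_A}'\sum_{n_k-n_j=l}|(d_jd_k\psi)(A)|^2.\eqno(15)$$
At a word $\eta*\xi b\zeta$ with $\xi$ of length $s-1$, the functions
$\tau_su$ and $T^su$ take the values $u(\eta b\xi*\zeta)$ and
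$u(\eta\xi b*\zeta)$. These arguments differ by $s-1$ exchanges of adjacent
letters. So for $0\leq s<s'<r$,
$$\|(\tau_{s'}-\tau_s)u-(T^s+\dots+T^{s'-1})g\|
\leq2\sum_{l=1}^{r-2}\sqrt{2q_l}.\eqno(16)$$

The quantities (15) are controlled by an identity of Bochner type (cf.\ [15]).
Write $\|K\psi\|^2=\sum_{j,k}\langle B_j\psi,B_jB_k^*B_k\psi\rangle$ and
commute $B_j$ with $B_k^*$ by means of (9). The result is
$$\|K\psi\|^2=\sum_{j,k}\|B_jB_k\psi\|^2
+\sum_{j<M}\|\Lambda_j(d_{j+1}-d_j)\psi\|^2.\eqno(17)$$
The same computation with $d_j$ in place of $B_j$ gives
$\|H_1\psi\|^2=\|g\|^2+2\sum_lq_l$. By (16) and the Schwarz inequality, each
term of (13) has expectation at most
$[(r-1)^2+4(r-2)]\,\|H_1\psi\|^2\leq2r^2\|H_1\psi\|^2$. There are fewer than
$r^2/2$ terms. Using also $0\leq W_r\leq r^2H_1$, we obtain
$$0\leq W_r\leq r^4H_1^2,\qquad
\|H_1^{-1/2}W_r\psi\|\leq r\langle\psi,W_r\psi\rangle^{1/2}
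\leq r^3\|H_1\psi\|,\eqno(18)$$
with constants independent of $M$ and $P$.

Assume now the hypotheses of (A). Then $H\geq h_*H_1\geq h_*\omega>0$ and
$D\geq h_*$. Put $W=DH_1-H=\sum_{r\geq2}h(r)W_r$ and $G=(DH_1)^{-1}$. The
resolvent identity gives
$$Y\equiv H^{-1}-G=GWG+GWH^{-1}WG.\eqno(19)$$
Let $\kappa_\pm=\sum_{r\geq2}r^4\max(\pm h(r),0)$ and
$\kappa=\kappa_++\kappa_-$. Since $\sum_{r\geq2}r^3|h(r)|\leq\kappa/2$, the
bounds (18) imply
$$-\kappa_-\leq D^2Y\leq\kappa_++\frac{\kappa^2}{4h_*}.\eqno(20)$$
By (12), (20) and the min-max principle,
$$\frac1{E_M(P)}-\frac1{\Sigma_M(P)}\geq
\frac1D\Big(\frac18-\frac\kappa{h_*}-\frac{\kappa^2}{4h_*^2}\Big).$$
Under (5) one has $h_*\geq h(1)-\kappa/4\geq35h(1)/36$, so that
$\kappa/h_*\leq4/35$. The bracket is then at least $1/8-144/1225>0$. This
proves (B) under condition (5).

For (A) we must drop the smallness of $\kappa$. We shall show that $Y$ is
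almost a constant on the states of low energy. Let $\Pi$ be the spectral
projection of $K$ onto $[0,\omega^{3/2}]$. We claim that, for fixed $r$ and
$\omega\to0$,
$$\langle\psi,W_r\psi\rangle=\frac{r^2(r^2-1)}{12}\,\frac{\omega^2}M
+o(\omega^2),\qquad\|H_1^{-1/2}W_r\psi\|=o(\omega),\eqno(21)$$
uniformly in $M$, $P$ and unit vectors $\psi=\Pi\psi$. Since
$d_jd_k-\delta^2=\delta B_j+\delta B_k+B_jB_k$, formulas (10) and (17) give
$$\sum_{j,k}\|(d_jd_k-\delta^2)\psi\|^2
+\sum_{j<M}\|\Lambda_j(d_{j+1}-d_j)\psi\|^2
\leq6\omega^{5/2}+3\omega^3.\eqno(22)$$
By passing to subsequences, it suffices to check (21) along sequences of
$(M,P,\psi)$ with $\omega\to0$ in which either $M\to\infty$ or $M$ is constant.

Let $M\to\infty$. A configuration contains at most $M$ pairs of magnons at a
given distance $l$. By (15) and (22), both $\|g\|^2$ and $q_l$ are at most
$2M|\delta|^4+O(\omega^{5/2})$. This is $o(\omega^2)$, because
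$M|\delta|^4=\omega^2/M$. Now (13) and (16) give
$\langle\psi,W_r\psi\rangle=o(\omega^2)$, and (18) gives the second part of
(21).

Let $M$ be constant. Since $\|d_j\psi\|^2\leq2\omega$ for $\omega\leq1$ and
$a_M=1$, we have $\|a_j\psi-\psi\|\to0$. For fixed $l$, the weight
$1-\|a_j^l\psi\|^2$ of the configurations with $z_j<l$ therefore tends to
zero. Put $v(\eta*\zeta)=\psi(\eta1\zeta)$, so that $\|v\|^2=M$ and
$v(\eta*0\zeta)=(a_j\psi)(\eta1\zeta)$. Then (14), (15) and (22) give
$$q_l=o(\omega^2),\qquad\|g-\delta^2v\|=o(\omega).$$
Moreover, $\|(\tau_s^{\pm1}-1)v\|^2=\langle\psi,H_s\psi\rangle
\leq2s^2\omega\to0$. It follows from (16) that, in norm,
$$(\tau_{s'}-\tau_s)u=(s'-s)\delta^2v+o(\omega),\qquad
(\tau_{s'}-\tau_s)^*(\tau_{s'}-\tau_s)u=o(\omega).$$
Insert these relations into (13). The sum of $(s'-s)^2$ equals
$r^2(r^2-1)/12$, and $\|H_1^{-1/2}U^*\|=1$. This proves (21).

The bounds (18) allow us to sum (21) with the weights $h(r)$ by dominated
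convergence. The operator $G$ commutes with $\Pi$ and equals
$(1+o(1))/D\omega$ on its range. Hence (19) and
$H^{-1}\leq h_*^{-1}H_1^{-1}$ give
$$\|\Pi\,(Y-c/MD^2)\,\Pi\|\to0.$$
By (20), the other blocks of $Y-c/MD^2$ are uniformly bounded. So for each
$\theta>0$ there is a constant $C_\theta$, independent of $M$ and $P$, such
that for small $\omega$
$$G-C_\theta(1-\Pi)-\theta\leq H^{-1}-\frac c{MD^2}
\leq G+C_\theta(1-\Pi)+\theta.\eqno(23)$$
Denote by $\mu_1\leq\mu_2\leq\dots$ the min-max levels of an operator. They
tend to the bottom of its essential spectrum. By (12), the upper levels
$1/D\mu_k(H_1)$ of $G$ are all at least $(\omega^{-1}-\frac14)/D$. On the range
of $1-\Pi$, however, $G\leq(\omega^{-1}-\frac12\omega^{-1/2})/D$. For small
$\omega$ the terms $\pm C_\theta(1-\Pi)$, which commute with $G$, therefore
change none of these levels. Since $\theta$ is arbitrary, (23) gives
$$\frac1{\mu_k(H)}=\frac1{D\mu_k(H_1)}+\frac c{MD^2}+o(1)\eqno(24)$$
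uniformly in $k$, $M$ and $P$. The case $k=1$ is the first formula in (4).
Letting $k\to\infty$ and using (12), we find
$1/E_M-1/\Sigma_M=\beta/D+o(1)$, which gives binding and the second formula.
Finally, $1/\mu_1(H_1)-1/\mu_2(H_1)\geq1/(64+\omega)$ by (11), so
$\mu_1(H)<\mu_2(H)$ for small $\omega$. Statement (A) is proved.

The remaining statements have no small parameter and need a different
argument. From now on $h\geq0$. Give the magnons distinct labels, so that a
state is a function of $M$ distinct integers with no symmetry imposed. Let
$t_{xy}$ act on all its arguments. Formula (1) then defines an operator
$\tilde H$, which describes $M$ magnons of different colors in the $SU(N)$
chain with $N>M$. Its restriction to symmetric functions is $H$. Define
$\tilde E_M$ and $\tilde\Sigma_M$ as before. Formulas (7) and (8) hold for
them with the same proof; the region $z_m\geq R$ merely splits into uncoupled
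parts according to the set of labels in the left group.

We show that two clusters of labelled magnons attract each other. Let
$f_1({\bf x})$ and $f_2({\bf y})$ be normalized eigenfunctions of $\tilde H$
with $m_1,m_2$ magnons, pseudomomenta $P_1,P_2$ and energies
$\lambda_1,\lambda_2$. Put $M=m_1+m_2$ and $P=P_1+P_2$. Consider functions of
$({\bf x},{\bf y})$ with total pseudomomentum $P$, now allowing coincidences
$x_j=y_k$, and the operator
$$\hat H=\sum_{x<y}h(y-x)(1-t_{xy}\otimes t_{xy}).$$
It preserves the pattern of coincidences. On a pattern with $n$ coincidences
it is the operator $\tilde H$ for $M-n$ magnons. Hence
$\hat H\geq\tilde E_M(P)$ by (8). On the other hand,
$$\hat H=\tilde H\otimes1+1\otimes\tilde H-I,\qquad
I=\sum_{x<y}h(y-x)\,(1-t_{xy})\otimes(1-t_{xy}),\eqno(25)$$
and every term of $I$ is nonnegative.

Take the trial function
$F_L=\chi_L(x_1-y_1)f_1({\bf x})f_2({\bf y})$, where
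$\chi_L(z)=\max(1-|z|/L,0)$. The product $f_1f_2$ solves the eigenvalue
equation of the operator $\tilde H\otimes1+1\otimes\tilde H$ pointwise. The
quadratic form of this operator minus $\lambda_1+\lambda_2$, evaluated at
$F_L$, is therefore a sum over hops. Each hop contributes its exchange
constant, times the squared increment of $\chi_L$, times the real part of the
product of $\overline{f_1f_2}$ at one end and $f_1f_2$ at the other. Only hops
of $x_1$ or $y_1$ contribute, and the absolute value of the sum is at most
$$2\sum_rh(r)\sum_z(\chi_L(z+r)-\chi_L(z))^2
\leq4\sum_rrh(r)\min(r/L,1).$$
This tends to zero as $L\to\infty$. In $I$ we keep only the nearest-neighbor
terms and use translations to fix the bond. This gives
$$\langle F_L,IF_L\rangle\geq\frac{h(1)}4\sum_{{\bf x},{\bf y}}
\big|\big((1-t_{01})\otimes(1-t_{01})F_L\big)({\bf x},{\bf y})\big|^2,$$
where the sum runs over all configurations. Put
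$N(f)=\frac12\sum_{\bf x}|f({\bf x})-f(t_{01}{\bf x})|^2$. Fatou's lemma yields
$$\limsup_{L\to\infty}\,\langle F_L,(\hat H-\lambda_1-\lambda_2)F_L\rangle
\leq-h(1)N(f_1)N(f_2).\eqno(26)$$
If $N(f)=0$, then $f$ is invariant under all $t_{x,x+1}$ and is constant. For
a normalizable state this means a single magnon of zero pseudomomentum. Unless
$f_1$ or $f_2$ is such a state, (26) shows that
$\tilde E_M(P)<\lambda_1+\lambda_2$.

This leads to an alternative, valid for every $h\geq0$, $M\geq2$ and $P$:
{\it either $\tilde E_M(P)<\tilde\Sigma_M(P)$, or there is $m<M$ such that
$\tilde E_m(P)$ is an eigenvalue and}
$$\tilde E_m(P)=\tilde E_{m+1}(P)=\dots=\tilde E_M(P).\eqno(27)$$
Indeed, suppose that $\tilde E_M(P)=\tilde\Sigma_M(P)$. Apply (7), and apply it
again to each cluster whose lowest energy is not an eigenvalue. In finitely
many steps we obtain $\tilde E_M(P)=\sum_\nu\tilde E_{m_\nu}(P_\nu)$ with at
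least two terms, all of them eigenvalues, where $\sum m_\nu=M$ and
$\sum P_\nu=P$ modulo $2\pi$. If two of the eigenfunctions were nonconstant,
merging these two clusters would strictly lower the sum, contrary to (8). So
all the clusters except possibly one are single magnons of zero
pseudomomentum, and (27) follows from (8).

Statement (C) is a consequence. If $\varepsilon'(P)\neq0$, then
$\varepsilon(Q)+\varepsilon(P-Q)<\varepsilon(P)$ for a small $Q$ of suitable
sign, since $\varepsilon'(0)=0$. This excludes (27) for $M=2$, so
$\tilde E_2(P)<\tilde\Sigma_2(P)=\Sigma_2(P)$. On one-magnon functions
$1-t_{xy}$ has rank one, and hence $I$ in (25) annihilates antisymmetric
functions of two variables. Their energy is thus at least $\Sigma_2(P)$. The
bound state must be symmetric, which proves (C). If
$h(r)=\int_0^1t^r\,d\nu(t)$ with a positive measure $\nu$, then
$$\varepsilon'(P)=2\sin P\int_0^1\frac{t(1-t^2)\,d\nu(t)}{(1-2t\cos P+t^2)^2}.$$
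So there is a two-magnon state strictly below the continuum for all
$0<|P|<\pi$, both for $h(r)=\sinh^{-2}ar$ with $a>0$ and for
$h(r)=r^{-\alpha}$ with $\alpha>2$.

For general $M$ we remove the labels with the help of (6). Regard a labelled
state $F$ as a vector function ${\bf F}(A)$. Its $M!$ components $F_o(A)$
correspond to the orders $o$ in which the labels are placed on
$n_1<\dots<n_M$. Permutations of the places $1,\dots,M$ act unitarily on these
vectors. Let $\rho_j$ exchange the places $j$ and $j+1$, and put
$S_j(A)=({\bf F}(A),(1-\rho_j){\bf F}(A))\geq0$. We have
$(t_{xy}{\bf F})(A)=\rho\,{\bf F}(t_{xy}A)$, where $\rho=\rho(A,x,y)$ permutes
only the places of the magnons in $[x,y]$. Therefore
$$\langle F,\tilde HF\rangle-\sum_o\langle F_o,HF_o\rangle
={\sum_A}'\sum_{x<y}h(y-x)\,({\bf F}(A),(1-\rho){\bf F}(t_{xy}A)).\eqno(28)$$
Terms with both sites empty vanish. Terms with both sites occupied have
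$t_{xy}A=A$ and are nonnegative. Of these we keep only
$h(n_{j+1}-n_j)S_j(A)$.

Consider a term in which exactly one of $x,y$ is occupied, and let $[x,y]$
contain $d+1$ magnons. If $d=0$, then $\rho=1$. For $d\geq1$, let $\Gamma$ be
the projection onto the orthogonal complement of the vectors symmetric in
these $d+1$ places. The places are the same for $A$ and $t_{xy}A$. Since
$1-\rho=\Gamma(1-\rho)\Gamma$ and $\|1-\rho\|\leq2$, the scalar product in
(28) has absolute value at most
$\|\Gamma{\bf F}(A)\|^2+\|\Gamma{\bf F}(t_{xy}A)\|^2$. After summation this
bound may be replaced by $2\|\Gamma{\bf F}(A)\|^2$. We use Bacher's theorem
[16] (see also [13]): in the regular representation of the permutation group
of $d+1$ objects, the smallest nonzero eigenvalue of
$\sum_{j=1}^d(1-\rho_j)$ is $4\sin^2\frac\pi{2d+2}$. It gives
$$2\|\Gamma{\bf F}(A)\|^2\leq\frac1{2\sin^2\frac\pi{2d+2}}
\sum_{j:\ x\leq n_j<n_{j+1}\leq y}S_j(A).$$
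Now fix $A$ and $j$, and put $s=n_{j+1}-n_j$. The terms containing $S_j(A)$
have $y-x=s+n$ with $n\geq1$. For each $n$ there are at most $n+1$ such
intervals. Each of them has $d\leq n$, because one endpoint and the $s-1$
sites between $n_j$ and $n_{j+1}$ are empty. The total negative coefficient of
$S_j(A)$ is thus at most $\sum_n\gamma_nh(s+n)$ in absolute value. Under (6) we
arrive at
$$\langle F,\tilde HF\rangle\geq\sum_o\langle F_o,HF_o\rangle
+\kappa_0{\sum_A}'\sum_{j:\ z_j=0}S_j(A),\eqno(29)$$
where $\kappa_0=h(1)-\sum_n\gamma_nh(1+n)>0$. Hence $\tilde E_M\geq E_M$. The
opposite inequality holds by restriction to symmetric functions. So
$\tilde E_M=E_M$ for all $M$ and $P$, and $\tilde\Sigma_M=\Sigma_M$ by (7).

It remains to exclude (27) for $P\neq0$. Suppose that it holds, and let $f$ be
a normalized eigenfunction with the eigenvalue
$\lambda=\tilde E_m(P)=E_{m+1}(P)$. Apply (26) with $f_1=f$ and with the
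one-magnon function $f_2=1$. It gives
$\limsup\langle F_L,(\hat H-\lambda)F_L\rangle\leq0$. The patterns with a
coincidence describe $m$ magnons and make nonnegative contributions. By (29),
the pattern without coincidences contributes at least the last term of (29),
evaluated at $F_L$. This term must therefore tend to zero. Hence the pointwise
limit $F({\bf x},y)=f({\bf x})$ does not change when two magnons on adjacent
sites exchange their labels. If both belong to ${\bf x}$, this says that $f$
is invariant under their exchange. If one of them is $y$, it says that $f$ is
invariant under a hop to an adjacent empty site. So $f$ is constant and $P=0$,
a contradiction. This proves binding under (6).

Finally, let $h(r)=0$ for $r>2$, $h(2)\geq0$, $M=2$ and $P=\pi$. By (7),
$\Sigma_2(\pi)=4h(1)$. For $\psi(\{x,x+r\})=e^{i\pi(x+r/2)}\phi(r)$ the
nearest-neighbor hops cancel in pairs, and
$$\langle\psi,(H-4h(1))\psi\rangle
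=2h(2)\sum_{r\geq1}|\phi(r)+\phi(r+2)|^2+(4h(2)-2h(1))|\phi(1)|^2.$$
For $h(2)\geq h(1)/2$ there is no spectrum below the continuum. This is the
loss of the two-magnon state known from [3,4], and it completes the proof of
(B).

To conclude, bound complexes of arbitrarily many magnons in the isotropic
chain do not depend on integrability. They exist for every ferromagnetic
exchange with $h(1)>0$ and finite fourth moment. At low energy their binding
energy is that of Bethe's complex multiplied by the spin stiffness $D$. For
ferromagnetic first- and second-neighbor couplings, all complexes are bound at
all $P\neq0$ exactly as long as the two-magnon state at $P=\pi$ is. Two
questions remain open here. We have treated only the lowest state and have not
counted the other bound states. Also, for an exchange covered by (A) but by
neither (5) nor (6), our results do not decide binding in the $S=1/2$ chain
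for the finitely many $M\geq3$ and those $P$ at which $\omega\geq\omega_0$.
For $h\geq0$, the alternative (27) would carry over to this case if the
equality $\tilde E_M=E_M$ could be proved without (6).

\newpage
{\bf References}
\begin{enumerate}
\item H.A. Bethe. Z.Phys. 71, 205 (1931)
\item D. Babbitt and L. Thomas. Commun.Math.Phys. 54, 255 (1977)
\item C.K. Majumdar. J.Math.Phys. 10, 177 (1969)
\item I. Ono, S. Mikado and T. Oguchi. J.Phys.Soc.Japan 30, 358 (1971)
\item V.I. Inozemtsev. Commun.Math.Phys. 148, 359 (1992)
\item J. Dittrich and V.I. Inozemtsev. On the two-magnon bound states for the
quantum Heisenberg chain with variable range exchange.
arXiv:solv-int/9612008 (1996)
\item R. Klabbers. Thermodynamics of Inozemtsev's elliptic spin chain.
arXiv:1602.05133 (2016)
\item R. Klabbers and J. Lamers. How coordinate Bethe ansatz works for
Inozemtsev model. arXiv:2009.14513 (2020)
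\item L. Kecke, T. Momoi and A. Furusaki. Phys.Rev. B 76, 060407 (2007)
\item J. Li, Y. Cao and N. Wu. Few-magnon excitations in a frustrated spin-$S$
ferromagnetic chain with single-ion anisotropy. arXiv:2401.14101 (2024)
\item C. Fischbacher and G. Stolz. J.Math.Phys. 59, 051901 (2018)
\item H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon. Schr\"odinger
Operators, Chapter 3. Springer (1987)
\item P. Caputo, T.M. Liggett and T. Richthammer. J.Amer.Math.Soc. 23, 831
(2010)
\item J.P. Chen. The moving particle lemma for the exclusion process on a
weighted graph. arXiv:1606.01577 (2016)
\item A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. J.Funct.Anal. 232, 222
(2006)
\item R. Bacher. J.Algebra 167, 460 (1994)
\end{enumerate}
\end{document}
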